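# LexDFS in Linear Time on All Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lexicographic breadth-first search has had a linear-time implementation since 1976. Whether lexicographic depth-first search (LexDFS) has one has been open since Corneil and Krueger introduced it. We give a deterministic algorithm that performs LexDFS on any undirected graph, with any start vertex and any tie-breaking order, in $O(n+m)$ time and space. It uses only lists, arrays and counters. It follows that LexDFS orders and LexDFS trees can be recognized in linear time on all graphs. We also give linear-time algorithms for LexDFS on the complement of the input graph and for LexDOWN.

## 1. Introduction

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m$ edges, given by adjacency lists. *Lexicographic depth-first search* [8] starts with an empty label on every vertex. In step $i=1,\dots,n$ it visits an unvisited vertex $v_i$ with lexicographically largest label, and prepends $i$ to the label of every unvisited neighbor of $v_i$. Any resulting sequence $(v_1,\dots,v_n)$ is a *LexDFS order*.

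Given a bijection $\rho:V\to\{1,\dots,n\}$, we write $\mathrm{LexDFS}^+(G,\rho)$ for the order obtained by breaking every tie in favor of the largest value of $\rho$. In particular, $\rho$ prescribes the start vertex.

LexDFS underlies algorithms for path cover, independent set and matching on cocomparability graphs [5, 6, 15]. It has also been used for minimal separators of chordal graphs [20] and for clustering [9]. Its breadth-first counterpart LexBFS runs in linear time [17, 11], but no such bound was known for LexDFS. The obstacle is that each step moves the neighbors of $v_i$ ahead of all other vertices *while preserving their relative order*. Done directly, this is an integer sorting problem in every step.

### Previous results

| Graph class | Time | Source |
|---|---|---|
| all graphs | $O(\min\{n^2,\ n+m\log n\})$ | Krueger [14]; see also [16] |
| all graphs | $O(\min\{n^2,\ n+m\log\log n\})$ | Spinrad [18], as reported in [13, 2] |
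| cocomparability graphs, special orders only | $O(n+m)$ | Köhler and Mouatadid [13] |
| chordal graphs | $O(n+m)$ | Beisegel, Köhler, Scheffler and Strehler [2] |

Using the randomized word-RAM sorting algorithm of Han and Thorup [12] in every step gives expected time $O(n+m\sqrt{\log\log n})$.

Beisegel et al. [2] ask whether LexDFS can be executed in linear time in general. They also ask whether LexDFS orders and trees can at least be recognized in linear time. They show that these two recognition problems are linear-time equivalent, and solve them in linear time on chordal graphs. Polynomial algorithms for general graphs appear in [7] for orders and in [1] for trees.

### New results

We answer these questions affirmatively.

**Theorem 1.** *For every graph $G$ and every $\rho$, the order $\mathrm{LexDFS}^+(G,\rho)$ can be computed deterministically in $O(n+m)$ time and space.*

The algorithm needs no hashing, word-level parallelism or precomputed tables. Its only arithmetic is incrementing, decrementing and comparing integers of value $O(n+m)$.

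The *$\mathcal L$-tree* of a search order $(v_1,\dots,v_n)$ of a connected graph is rooted at $v_1$. The parent of every other vertex $v_i$ is its last neighbor among $v_1,\dots,v_{i-1}$. For a depth-first search this is the usual DFS tree.

**Theorem 2.** *In $O(n+m)$ time one can decide whether a given vertex order is a LexDFS order of $G$, and whether a given rooted spanning tree is the $\mathcal L$-tree of a LexDFS order of $G$.*

LexDOWN [10] is defined like LexDFS, except that step $i$ prepends $n-i$. Milchior [16] implemented it in $O(n+m\log m)$ time. A much simpler argument than the one for Theorem 1 gives the following.

**Theorem 3.** *Given $G$ and $\rho$, one can compute in $O(n+m)$ time both $\mathrm{LexDFS}^+(\overline G,\rho)$ and the LexDOWN order of $G$ with ties broken by $\rho$.*

### Idea of the proof

We avoid sorting whole neighborhoods by combining three observations.

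1. Moving a set $S$ to the top of the order, and finding the largest element of a given subset of $S$, can be done in amortized time $O(|S|)$ without sorting $S$ (Section 3). This handles the forward steps of the search. It does not handle backtracking, because the search may return to a vertex many times.

2. Assign every unvisited vertex to its unvisited neighbor of largest degree, which we call its *owner*. When $u$ is visited, the vertices that $u$ owns can be sorted completely, at linear total cost (Section 4).

3. A neighbor of $u$ that is not owned by $u$ leads to a subtree of the search containing a vertex of degree at least $\deg u$. Such subtrees are rare enough that we can afford to rescan the neighborhood of $u$ once for each of them (Section 5).

The first step is related to the three-way splitting of multikey quicksort [3] and to offset-value coding [4]. The second uses partition refinement with stored pivots processed backwards, as in [13, 2].

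## 2. LexDFS as a sequence of lifts

To *lift* a subset $S$ of a linearly ordered set means to make every element of $S$ larger than every element outside $S$. The order inside $S$ and the order outside $S$ are unchanged.

Let $v_1,v_2,\dots$ be any sequence of distinct vertices, and put
$$U_i=V\setminus\{v_1,\dots,v_i\},\qquad S_i=N(v_i)\cap U_i .$$
Define linear orders $<_i$ on $U_i$ as follows. The order $<_0$ is given by $\rho$. The order $<_i$ is obtained from $<_{i-1}$ by deleting $v_i$ and lifting $S_i$. Note that $\sum_i|S_i|\le m$.

Prepending $i$ to the labels in $S_i$ makes them larger than all other labels and preserves comparisons among them. By induction, $<_i$ compares vertices first by their labels after step $i$, and then by $\rho$. Hence

$$(v_1,\dots,v_n)=\mathrm{LexDFS}^+(G,\rho)\iff v_i=\max(U_{i-1},<_{i-1})\ \text{ for all } i. \tag{1}$$

## 3. Lifting and selecting without sorting

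**Lemma 4.** *Starting from a given linear order on $n$ elements, one can maintain a linearly ordered set $U$ under the following operations.*

- *$\mathrm{Delete}(x)$ removes $x$ from $U$.*
- *$\mathrm{Lift}(S,X)$ takes unsorted lists with $\emptyset\ne X\subseteq S\subseteq U$. It returns $z=\max X$ and $h=|\{x\in S:x>z\}|$, and it lifts $S$.*

*Any sequence of operations takes $O(n+\sum|S|)$ time and space, where the sum is over all calls of Lift.*

**Proof.** Each $x\in U$ has a nonempty stack of integers, which we read from top to bottom as a word $s(x)$. A counter $\gamma$ is at least as large as every stored integer. Between operations we maintain the following invariant.

> **(I)** If $x<y$, then there is a position present in both $s(x)$ and $s(y)$ at which they differ. At the first such position, $s(x)$ has the smaller entry.

Initially $s(x)$ consists of the rank of $x$, and $\gamma=n$. Delete just discards its element.

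$\mathrm{Lift}(S,X)$ marks the elements of $X$ for the duration of the call and proceeds as follows.

```
A ← S;  r ← 0
while |A| ≥ 2:
    r ← r + 1
    t ← max { top(x) : x ∈ A ∩ X }
    L_r ← { x ∈ A : top(x) < t }
    H_r ← { x ∈ A : top(x) > t }
    A   ← { x ∈ A : top(x) = t }
    pop the stack of every x ∈ A
for each nonempty block B in the sequence L_1, …, L_r, A, H_r, …, H_1:
    γ ← γ + 1
    push γ on the stack of every x ∈ B
return the element of A and |H_1| + … + |H_r|
```

*Correctness.* Let $z=\max X$. We claim that at the start of round $j$ we have $z\in A$, and that the same word of length $j-1$ has been popped from every member of $A$. This holds for $j=1$.

Suppose it holds for $j$ and that $|A|\ge2$. By (I), the remaining words of the members of $A$ are nonempty and still determine their order. Since $z$ is the largest element of $A\cap X$, we get $t=\mathrm{top}(z)$. So $z$ stays in $A$, and the claim holds for $j+1$. Moreover, the elements that stay in $A$ are larger than all elements of $L_j$ and smaller than all elements of $H_j$.

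Every round pops the stack of $z$, so the loop ends, with $A=\{z\}$. In the order before the call,
$$L_1<\dots<L_r<\{z\}<H_r<\dots<H_1 .$$
The returned values are therefore correct.

It remains to check (I) for the lifted order. Every element of $S$ receives a push, so all stacks are again nonempty. There are four kinds of pairs.

- Two elements of the same block lose the same prefix and gain the same entry, so their comparison is unchanged.
- Two elements of different blocks are compared correctly by their new top entries.
- An element of $S$ has a larger top entry than any element outside $S$.
- Two elements outside $S$ keep their words.

*Time.* In each round, every element of $A$ either leaves $A$ or has its stack popped. A call therefore costs $O(|S|+p)$, where $p$ is its number of pops. The call makes exactly $|S|$ pushes. Hence the total number of pops is at most $n+\sum|S|$, and so is the final value of $\gamma$. ∎

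For example, suppose the words of $a,b,c,d$ are $(7,5,1)$, $(7,5,2)$, $(7,6,3)$, $(4)$. Then $\mathrm{Lift}(\{a,b,c,d\},\{a,b\})$ with $\gamma=7$ returns $(b,1)$. The new words are $(9,1)$, $(10)$, $(11,6,3)$, $(8,4)$.

## 4. Owners

### Logs

A *log* is a sequence of nonempty vertex sets, called *batches*. Its *size* is the sum of their cardinalities. Appending an empty set to a log means doing nothing.

A log *describes* a linearly ordered vertex set $(D,<)$ if, for all $x<y$ in $D$, some batch contains exactly one of $x,y$, and the last such batch contains $y$. Batches may contain vertices outside $D$.

Suppose that a log describes $(D,<)$. The following facts are immediate from the definition.

- **(L1)** It describes every subset of $D$ with the induced order.
- **(L2)** After a batch $B\subseteq D$ is appended, it describes the order obtained by lifting $B$.
- **(L3)** After a batch $\{w\}$ with $w\notin D$ is appended, it describes the order obtained by adding $w$ as a new maximum.

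**Lemma 5.** *Given $D$ as an unsorted list and a log of size $\ell$ that describes $(D,<)$, one can sort $D$ in $O(1+|D|+\ell)$ time.*

**Proof.** We use standard partition refinement [11]. Start with the ordered partition $(D)$ and process the batches from last to first. For a batch $B$, replace every class $K$ by the two consecutive classes $K\setminus B$ and $K\cap B$, and drop empty classes.

With doubly linked lists this costs $O(|B|)$. Each element of $B\cap D$ is moved to a class directly after its old class, and this new class is created when first needed.

Two elements $x<y$ are separated by the last batch of the log that contains exactly one of them. That batch puts $y$ after $x$. The final partition therefore lists $D$ in increasing order. ∎

### Sorting the owned vertices

Fix a linear order $\prec$ on $V$ such that
$$x\prec y\implies \deg x\le\deg y .$$
Degrees always refer to the original graph $G$, so $\prec$ never changes.

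In this section $v_1,v_2,\dots$ is any sequence of distinct vertices, revealed one at a time. For $w\in U_i$, the *owner of $w$ at time $i$* is the $\prec$-largest vertex of $N(w)\cap U_i$. If this set is empty, then $w$ has no owner. The owner of an unvisited vertex changes only when that owner is visited.

For $y\in U_i$, let $D_i(y)$ be the set of vertices of $U_i$ owned by $y$ at time $i$. Split $S_i$ into
$$C_i=D_{i-1}(v_i)\qquad\text{and}\qquad X_i=S_i\setminus C_i .$$
The definition of owners gives two facts.

- **(O1)** Every $w\in X_i$ has the same owner $y$ at times $i-1$ and $i$, and $y\succ v_i$.
- **(O2)** If $w\in C_i$ has an owner $y$ at time $i$, then $y\prec v_i$.

**Lemma 6.** *There is a procedure $\mathrm{Update}(v_i)$, called for $i=1,2,\dots$ in turn, that returns $C_i$ sorted by $<_i$ and returns $X_i$ as an unsorted list. The total time and space, including initialization, are $O(n+m)$.*

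**Proof.** Compute $\prec$ by bucket sort. Then sort all adjacency lists in decreasing $\prec$-order, by scanning the vertices in this order and appending each to new lists of its neighbors.

Every unvisited vertex keeps a pointer to its owner in its own adjacency list. When the owner is visited, the pointer advances to the next unvisited entry. All pointer movements together cost $O(n+m)$.

Every unvisited vertex $y$ also keeps a log $\Lambda(y)$. The invariant at time $i$ is:

> **(J)** For every $y\in U_i$, the vertices of $U_i$ that occur in $\Lambda(y)$ are exactly those of $D_i(y)$, and $\Lambda(y)$ describes $(D_i(y),<_i)$.

To initialize, scan the vertices $w$ in increasing order of $\rho$, and append $\{w\}$ to the log of the owner of $w$, if there is one. By (L3), invariant (J) holds at time $0$.

For $u=v_i$, the procedure $\mathrm{Update}(u)$ does the following.

1. Read off $C_i$ from $\Lambda(u)$ and sort it by Lemma 5. Find $X_i$ by scanning $N(u)$.
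2. Group $X_i$ by owner. Append each group, as a single batch, to the log of its owner.
3. Scan $C_i$ in increasing order. For each $w\in C_i$, find its new owner $y$. If there is one, append $\{w\}$ to $\Lambda(y)$.

By (J) at time $i-1$, step 1 sorts $C_i$ by $<_{i-1}$. This order agrees with $<_i$ on $C_i$, because $C_i\subseteq S_i$.

To prove (J) at time $i$, fix $y\in U_i$ and put $D'=D_{i-1}(y)\setminus\{u\}$. By (L1), the old log of $y$ describes $(D',<_{i-1})$.

*Case $y\succ u$.* By (O2), $y$ gains no vertices. Thus $D_i(y)=D'$, and step 3 does not change $\Lambda(y)$. On $D'$, the order $<_i$ arises from $<_{i-1}$ by lifting $D'\cap S_i=D'\cap X_i$. This is exactly the batch appended in step 2. So (J) follows from (L2).

*Case $y\prec u$.* No vertex of $D'$ is adjacent to $u$, since otherwise its owner at time $i-1$ could not have been $y$. Hence step 2 does not change $\Lambda(y)$, and $<_i$ agrees with $<_{i-1}$ on $D'$.

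We have $D_i(y)=D'\cup B$, where $B\subseteq C_i$ is the set of vertices whose new owner is $y$. Since $B\subseteq S_i$ and $D'\cap S_i=\emptyset$, all of $B$ lies above all of $D'$ in $<_i$. Step 3 appends the elements of $B$ as singletons in increasing order. So (J) follows from (L3).

For the running time, step 2 takes $O(|X_i|)$ time if each log records the step in which its last batch was created. Initialization writes at most $n$ log entries, and $\mathrm{Update}(v_i)$ writes at most $|S_i|$. The logs therefore have total size at most $n+m$. Each log is used for sorting only once, when its vertex is visited. The bound follows from Lemma 5. ∎

## 5. The search

Initialize the structure of Lemma 4 with the order $<_0$, and initialize the structure of Lemma 6. Then run the following algorithm. The variables $C,X,z,h$ are local to each call, and $C$ is kept in decreasing order.

```
Main:
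    for u ∈ V in decreasing order of ρ:
        if u is unvisited: Visit(u)

Visit(u):
 1  output u;  mark u visited;  Delete(u)
 2  (C, X) ← Update(u)
 3  if C ∪ X ≠ ∅: Lift(C ∪ X, C ∪ X)          // result ignored
 4  while X ≠ ∅:
 5      (z, h) ← Lift(C ∪ X, X)
 6      for w in (the first h entries of C, followed by z):
 7          if w is unvisited: Visit(w)
 8      remove all visited vertices from C and from X
 9  for w in C:
10      if w is unvisited: Visit(w)
```

Every iteration of the while loop removes $z$ from $X$. The algorithm therefore terminates, and it outputs every vertex exactly once. Let $v_1,\dots,v_n$ be the output, and define $U_i$, $S_i$ and $<_i$ from this sequence as in Section 2.

After line 2, $C\cup X$ is the set of unvisited neighbors of $u$. This gives:

- **(R1)** When $\mathrm{Visit}(u)$ returns, all neighbors of $u$ have been visited.

We say that *control is at $u$* when the algorithm is executing lines 4–10 of $\mathrm{Visit}(u)$ itself, and not a nested call. At such a moment, the calls of all vertices visited after $u$ have returned. By (R1):

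- **(R2)** When control is at $u$, no vertex visited after $u$ has an unvisited neighbor.

### Correctness

**Lemma 7.** *The algorithm outputs $\mathrm{LexDFS}^+(G,\rho)$.*

**Proof.** Suppose that control is at $u=v_i$ and that $j\ge i$ vertices have been visited. By (R2), the sets $S_{i+1},\dots,S_j$ are disjoint from $U_j$. Consequently:

> **(∗)** The order $<_j$ is the restriction of $<_i$ to $U_j$. In particular, the unvisited neighbors of $u$ lie above all other unvisited vertices.

We first check that the structure of Lemma 4 represents the right order. Lines 1 and 3 of $\mathrm{Visit}(v_i)$ turn $<_{i-1}$ into $<_i$. At line 5, the set $C\cup X$ consists exactly of the currently unvisited neighbors of $u$. By (∗), lifting this set does not change the order. By induction, whenever line 5 is executed with $j$ vertices visited, the structure represents $<_j$.

By (1), it remains to show that every call of Visit is made on the current maximum. Calls are made in three places.

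*Line 7.* By Lemma 6 and (∗), the list $C$ is sorted in the current order at line 5. Since $z=\max X$, the $h$ elements of $C\cup X$ above $z$ are the first $h$ entries of $C$. By (∗), the list in line 6 thus consists of the $h+1$ largest unvisited vertices, in decreasing order. Again by (∗), a completed nested call does not change the relative order of the vertices that remain unvisited. So the first unvisited entry of the list is always the current maximum.

*Line 10.* Here $X$ is empty, so the sorted list $C$ contains all unvisited neighbors of $u$. By (∗), its first unvisited entry is the current maximum.

*Main.* All earlier calls have returned. By (R1), no unvisited vertex belongs to any of the sets $S_i$ lifted so far. The current order is therefore given by $\rho$, and Main chooses its maximum. ∎

### Running time

Let $q(u)$ be the number of iterations of the while loop in $\mathrm{Visit}(u)$. Each iteration rescans the remaining neighbors of $u$. A single value $q(u)$ can be large, but the total cost of the rescans is linear.

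**Lemma 8.** $\displaystyle\sum_{u\in V}q(u)\deg u\le 4m.$

**Proof.** Consider the forest of recursive calls. Let $T_c$ be the set of vertices visited during $\mathrm{Visit}(c)$, including $c$, and let $\mu(c)$ be the $\prec$-largest vertex of $T_c$.

*Claim: every vertex $u$ has at least $q(u)$ children $c$ with $\mu(c)\succ u$.*

Let $u=v_i$. Consider one iteration of its while loop, and let $z$ be the vertex returned in line 5. This vertex is unvisited at the start of the iteration and visited at its end. Hence $z\in T_c$ for a child $c$ of $u$ that is called during this iteration.

Since $z\in X_i$, fact (O1) gives a neighbor $y\in U_i$ of $z$ with $y\succ u$. Just before the call $\mathrm{Visit}(c)$, control is at $u$ and $z$ is unvisited. By (R2), $y$ is also unvisited at that moment. By (R1), $y$ has been visited when $\mathrm{Visit}(z)$ returns, and hence when $\mathrm{Visit}(c)$ returns.

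Thus $y\in T_c$ and $\mu(c)\succeq y\succ u$. Different iterations give different children, which proves the claim.

Call a child $c$ of $u$ *light* if $\mu(c)\ne\mu(u)$. The subtrees of the children of $u$ are disjoint, so at most one child of $u$ is not light. By the claim, at least $q(u)-1$ light children $c$ satisfy $\deg\mu(c)\ge\deg u$. Therefore
$$q(u)\deg u\ \le\ \deg u+\sum_{c\text{ light child of }u}\deg\mu(c). \tag{2}$$

For a fixed vertex $y$, the vertices $c$ with $\mu(c)=y$, if there are any, form a path going upward from $y$ in the forest. Only the top vertex of this path can be light. So $\mu$ is injective on the light vertices of the whole forest. Summing (2) over all $u$ gives
$$\sum_u q(u)\deg u\ \le\ \sum_u\deg u+\sum_y\deg y\ =\ 4m. \qquad ∎$$

**Proof of Theorem 1.** The output is correct by Lemma 7. All calls of Update take $O(n+m)$ time by Lemma 6.

The sets lifted in line 3 have total size at most $m$. The sets lifted in line 5 have total size at most $4m$ by Lemma 8. By Lemma 4, all calls of Lift and Delete take $O(n+m)$ time.

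The remaining work in $\mathrm{Visit}(u)$, excluding nested calls, is $O(1+(1+q(u))\deg u)$. This sums to $O(n+m)$ by Lemma 8.

Both data structures use $O(n+m)$ space. So does the recursion stack, since the local lists of $\mathrm{Visit}(u)$ have size $O(\deg u)$. ∎

## 6. Recognizing LexDFS orders and trees

**Proof of Theorem 2.**

*Orders.* Given $\sigma=(w_1,\dots,w_n)$, put $\rho(w_i)=n+1-i$. As observed in [2], $\sigma$ is a LexDFS order if and only if $\sigma=\mathrm{LexDFS}^+(G,\rho)$. Indeed, after $w_1,\dots,w_{i-1}$ have been visited, $w_i$ wins every tie, so it is chosen exactly when its label is largest. Now apply Theorem 1.

*Trees.* This case follows from the equivalence proved in [2]. We include a short direct argument.

Let $T$ be a rooted spanning tree of $G$. Choose $\rho$ so that every vertex has a larger value than its children, and compute $\tau=\mathrm{LexDFS}^+(G,\rho)$. We claim that if $T$ is the $\mathcal L$-tree of some LexDFS order $\sigma$, then it is the $\mathcal L$-tree of $\tau$. It then suffices to compute the $\mathcal L$-tree of $\tau$ and compare it with $T$, which takes linear time.

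Suppose that $\sigma$ exists. It lists every non-root vertex after its parent in $T$. Since $T$ is a DFS tree, every edge of $G$ joins a vertex to one of its ancestors [19].

We show by induction that $\tau$ also lists every non-root vertex after its parent. Suppose this holds for a prefix $P$ of $\tau$, and let $w$ be the next vertex of $\tau$. Let $c$ be the highest ancestor of $w$ outside $P$, possibly $w$ itself. Let $A$ be the set of proper ancestors of $c$.

Then $A\subseteq P$, and no vertex of the subtree rooted at $c$ lies in $P$. The visited neighbors of $c$ and $w$ are therefore $N(c)\cap A$ and $N(w)\cap A$. The same is true in $\sigma$ just before $c$ is chosen.

Both searches visit $A$ in the same order, from the root downward. So the labels of $c$ and $w$ compare in the same way at these two moments. Since $\sigma$ chose $c$, the label of $c$ is at least that of $w$. If $c\ne w$, then also $\rho(c)>\rho(w)$, and $\tau$ could not have chosen $w$. Hence $w=c$, which completes the induction.

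It follows that $\tau$ starts at the root of $T$. The earlier neighbors in $\tau$ of any other vertex are ancestors of that vertex, and the last of them is its parent. Thus $T$ is the $\mathcal L$-tree of $\tau$. ∎

## 7. Complements and LexDOWN

In both searches of Theorem 3, the neighbors in $G$ of the visited vertex go to the back of the queue of candidates. Sorting can therefore be postponed, and Lemma 5 alone suffices.

**Proof of Theorem 3.**

*The complement.* LexDFS on $\overline G$ visits the maximum and lifts its non-neighbors in $G$. Reverse the order. The search now visits the *minimum* and lifts its unvisited *neighbors* in $G$.

We work in rounds. A round starts with the list $Q$ of all unvisited vertices in increasing order. Create a log consisting of the singletons of $Q$ in this order. Then scan $Q$, skipping every vertex that has been lifted in this round. Visit each other vertex when it is reached, mark its unvisited neighbors as lifted, and append them to the log as one batch.

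The vertices not lifted in this round keep their relative order and lie below all lifted ones. So each visited vertex is the current minimum. By (L1)–(L3), the log always describes the current order. At the end of the scan, Lemma 5 produces the sorted list for the next round.

Suppose a round visits $a$ vertices and appends neighbor batches of total size $b$. Every vertex of $Q$ is visited or lifted, so $|Q|\le a+b$. The round therefore costs $O(a+b)$. Over all rounds, $\sum a=n$ and $\sum b=m$.

*LexDOWN.* Keep only the unvisited vertices with nonempty labels, ordered so that the most preferred vertex is the minimum. The entry $n-i$ is smaller than all entries prepended earlier, and a word is larger than its proper prefixes. Step $i$ thus deletes $v_i$ and then has the following effect.

1. The vertices of $S_i$ that had empty labels are added as successive new maxima, in decreasing order of $\rho$.
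2. The set $S_i$ is lifted.

Presort all adjacency lists by $\rho$. Then (L3) and (L2) record these changes with at most $2|S_i|$ log entries, in $O(1+\deg v_i)$ time.

Use the same rounds as before, with $Q$ the sorted list of unvisited vertices that have nonempty labels. If there are none, let $Q$ consist of the unvisited vertex with largest $\rho$, found by a pointer that moves once through the vertices. The same analysis gives time $O(n+m)$. ∎

## 8. Concluding remark

The linear bound of Theorem 1 uses the symmetry of adjacency in Lemma 8: a search that reaches a vertex also reaches its owner before it backtracks from that vertex. In a digraph the natural owner is an in-neighbor, and this step fails. We leave open whether the directed version of LexDFS can also be computed in linear time.
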